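# QCD analysis of structure function data without an input parametrisation

Claude

*Autonomous unpublished manuscript*

## Abstract

The errors that a QCD fit assigns to the gluon density, and to cross sections at large $x$ and $Q^2$, are conditional on a parametrisation of the input. Here that condition is removed, for massless quarks at LO, NLO and NNLO. I prove that $F_2^p$ in an arbitrarily small window of $x$ and $Q^2$ fixes $\alpha_s$, the gluon and the up- and down-type quark sums at all $x$ above the lower edge of the window. For data of accuracy $\varepsilon$, given $\alpha_s$, positivity and the momentum sum rule, the worst-case error on a bin of the gluon or of the NC cross section is bounded by a power of $\varepsilon$ inside the measured $x$ range. Above that range it equals $(\ln 1/\varepsilon)^{-1-\eta+o(1)}$, where $\eta$ is the integrated cusp anomalous dimension. The error on a cross section extrapolated in $Q^2$ is never linear in $\varepsilon$.

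## Introduction

Scaling violations give access to the gluon, and evolution carries fixed target measurements to collider scales. Botje [1] used both facts in NLO fits. He obtained the gluon to about 12% at $x=4\times10^{-4}$, and the $e^+p$ NC cross section to about 9% at $x\sim0.5$, $Q^2\sim3\times10^4$ GeV². These errors were propagated through a fixed functional form. Kuhlmann, Lai and Tung [2] showed that a small component outside the usual forms, placed at $x>0.75$, can shift the quarks at $x=0.7$ and large $Q^2$ by 30%.

Modern fits [3] and Gaussian process analyses [4] are far more precise and flexible, but their errors still depend on a parametrisation or a prior. Direct inversion formulae [5–7] avoid this. However, they need data at all larger $x$ up to $x=1$, and beyond LO they use further structure functions or a non-singlet input. Hänninen [8] recently formulated the determination of parton densities as a linear inverse problem, and left its uniqueness open. Li [9] derived worst-case errors for the gluon from charm production at Born level and fixed scale, where exact data can leave a finite ambiguity.

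This report proves uniqueness for the full evolution, from one structure function in a window of any size (Theorem 1). It then bounds the error on both quantities studied in [1] over all positive inputs, with the exact rate for the extrapolation in $x$ (Theorems 2 and 3). To my knowledge these statements are new even at LO. They are analytic results. No data are fitted and the constants are not evaluated, so I do not claim smaller percentage errors than those of [3].

Several ideas are borrowed. Eliminating parton densities through $Q^2$ derivatives is the method of physical evolution kernels [10]. The rigidity of nonlocal operators used below is known as antilocality, and has been proved for one-sided fractional operators and for the logarithmic Laplacian [11]. Continuation across branch cuts, and logarithmic stability, appear for fractional operators in [12]. The worst-case error is the modulus of continuity used in [9, 13]. The new steps are an antilocality lemma for systems with polylogarithmic kernels, its application at finite coupling, and the sharp exponent.

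## QCD analysis of $F_2$ in a small window

Put $u=\ln(1/x)$, $t=\ln Q^2$ and $a=\alpha_s/4\pi$. The data are the values of the electromagnetic $F_2^p$ in a window
$$W=[u_1,u_2]\times[t_1,t_2],\qquad 0<u_1<u_2,\quad t_1<t_2 ,$$
which covers $x_{\min}=e^{-u_2}\le x\le x_{\max}=e^{-u_1}$.

Let $U$ and $D$ be the sums of $q+\bar q$ over the $n_u\ge1$ up-type and $n_d\ge1$ down-type flavours, and let $f=x^2(g,U,D)$. Then $f\,du$ is the momentum distribution. The input $f(t_0)$, at a scale $t_0<t_1$, is an arbitrary finite measure on $u\ge0$.

Mellin convolution becomes ordinary convolution in $u$. A hat denotes the transform $\hat K(N)=\int e^{-Nu}K(u)\,du$, so that $N+2$ is the usual Mellin variable. At order $\ell=0,1,2$ in the $\overline{\rm MS}$ scheme,
$$\partial_tf=P(a)*f,\qquad xF_2=C(a)*f,\qquad \partial_ta=\beta(a)=-\beta_0a^2-\dots\tag{1}$$
Here $P=aP_0+\dots+a^{\ell+1}P_\ell$ and $C=C_0+\dots+a^\ell C_\ell$, with $C_0=(0,\frac49,\frac19)$. The equations are solved without further expansion, and $E(t,t')$ is the evolution operator.

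The following properties of the splitting and coefficient functions are used [14]. The proofs apply at any order at which they hold.

* **K1.** Each kernel is a distribution supported in $u\ge0$. For $u>0$ it lies in the space $\mathcal H$ spanned by harmonic polylogarithms of $x$ (including 1) times rational functions with poles only at $x=0,\pm1$. Call the set of all such distributions $\mathcal K$.
* **K2.** At large $N$ the diagonal entries of $\hat P$ are $-A_i(a)\ln N+O(1)$, where $A_i=A_g,A_q,A_q$ are the cusp anomalous dimensions. The non-singlet coefficient function of $F_2$ behaves as a non-zero multiple of $\ln^{2\ell}N$. The off-diagonal entries of $\hat P$, and the gluon, pure-singlet and longitudinal coefficient functions, are $O(N^{-1}\ln^kN)$ for some $k$.
* **K3.** At small $x$ the non-singlet kernel $P^+_{ns}$ is dominated by a positive multiple of $a^{\ell+1}\ln^{2\ell}x$.

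The coupling is assumed perturbative, in the sense that $\beta<0$ and $A_g>A_q>0$ for $0<a\le a(t_0)$.

**Theorem 1.** (a) Two inputs that give the same $F_2^p$ in $W$ coincide for all $x>x_{\min}$. (b) If two inputs give the same $F_2^p$ in $W$ with different values of $\alpha_s$, both vanish for $x>x_{\min}$.

Positivity is not assumed here. The range of $x$ cannot be enlarged, because partons below $x_{\min}$ do not affect the data. The proof is given in a quantitative form, which the next section needs.

### Kernels and small quantities

At even integers $N$, the transforms of elements of $\mathcal K$ are exactly the linear combinations of harmonic sums whose coefficients are rational in $N$ with poles at integers. Products of harmonic sums are linear combinations of harmonic sums [15]. Hence $\mathcal K$ is closed under convolution.

The expansion of $K\in\mathcal K$ at $x=0$ shows that $\hat K$ is meromorphic, with poles only at integers. Near $u=0$, $K$ has a convergent expansion in powers of $u$ and $\ln u$. For $K\neq0$, Watson's lemma therefore gives
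$$\hat K(N)={\rm const}\cdot N^j\ln^kN\,(1+o(1)),\qquad|\arg N|\le3\pi/4,\tag{2}$$
with a non-zero constant. The estimates K2 hold in this sector as well.

Let $\mathcal S$ be the set of distributions supported in $u\ge0$ whose transforms are holomorphic and polynomially bounded in some sector $|\arg(N-N_0)|\le3\pi/4$. Rotating the inversion contour shows that they are holomorphic functions for $|\arg u|<\pi/4$. The set $\mathcal S$ is closed under convolution. By (2) it contains $\mathcal K$ and the inverses of its non-zero elements. It also contains the entries of $E(t,t')$, because $\hat P=O(\ln|N|)$.

We consider families of solutions labelled by an accuracy $\varepsilon\le1$. The sign $\lesssim$ hides a constant that is uniform over the family. A quantity is *bounded* if it is $\lesssim1$, and *small* if it is $\lesssim\varepsilon^\theta$ for some $\theta>0$.

A distribution $h$ is bounded, or small, on an open set if on each compact subset $\langle h,\varphi\rangle/\|\varphi\|_{C^m}$ is so for some $m$, uniformly in the test function $\varphi$. Convolution with a fixed distribution supported in $u\ge0$ preserves both properties on any half-line $(-\infty,b)$.

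A distribution supported in $[0,c]$ is *weakly small* if, for each complex neighbourhood $V$ of $[0,c]$, the ratio $\langle h,\varphi\rangle/\sup_V|\varphi|$ is small uniformly in $\varphi$ holomorphic on $V$.

Two standard facts will be used.

* **S1.** A function with bounded Hölder norm that is small as a distribution is small pointwise. So are its derivatives, if they too have bounded Hölder norms. To see this, mollify on a scale that is a low power of $\varepsilon$.
* **S2.** A locally bounded family of holomorphic functions on a connected Riemann surface that is small on an arc is small on every compact set. This is the two-constants theorem.

### Antilocality

**Lemma.** Let $B_1,\dots,B_n\in\mathcal K$, and suppose that $1,\hat B_1,\dots,\hat B_n$ are linearly independent over the field $\mathbb C(N)$ of rational functions. Let $h_1,\dots,h_n$ be bounded distributions supported in $[0,c]$. If $\Phi=\sum_kB_k*h_k$ is small on some interval in $(c,\infty)$, then every $h_k$ is weakly small.

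*Proof.* For $R\in\mathcal H^n$ and $u>c$ put
$$\Phi_R(u)=\sum_k\langle h_k(v),R_k(u-v)\rangle .$$
Call $R$ *good* if $\Phi_R$ is small on compact subsets of $(c,\infty)$.

As a function of $x$, $\Phi_R$ continues analytically, with local bounds, along any path that avoids $0$ and the two segments $\pm[e^{-c},1]$. By S1 and S2 the vector $B=(B_k)$ is good. By S2, all continuations of $\Phi_R$ are small when $R$ is good.

Choose three loops $\gamma$, around $0$ and around each segment, that generate the fundamental group of $\mathbb C\setminus\{0,\pm1\}$. For $0\le v\le c$ the loop $e^v\gamma$ avoids $0,\pm1$ and is homotopic to $\gamma$. Continuation along $\gamma$ therefore turns $\Phi_R$ into $\Phi_{\gamma R}$, where $\gamma R$ is the continued kernel. Thus the good vectors form a linear space that is stable under each $\gamma$ and, by Cauchy's estimates, under $\partial=\partial_u$.

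Next we find a good vector that is rational in $x$. Let $\mathcal T=\mathbb C[x,x^{-1},\ln x]$. A kernel that lies in $\mathcal T$ for $u>0$ has a rational transform, so $B\notin\mathcal T^n$. Among the good vectors outside $\mathcal T^n$, take one, $R$, of least polylogarithmic weight.

The operation $\gamma-1$ lowers the weight, by the path composition rule for iterated integrals. Hence the three vectors $\gamma R-R$ lie in $\mathcal T^n$. Choose a non-zero polynomial $q$ with integer roots such that $q(\partial)$ annihilates them. Then $R'=q(\partial)R$ is good and single-valued in $x$. It has at most power growth at $0,\pm1,\infty$, so it is rational. Moreover $R'\notin\mathcal T^n$, since every solution of $q(\partial)R\in\mathcal T^n$ lies in $\mathcal T^n$.

So $R'$ has a pole at $x=1$ or $x=-1$, that is at $u_0=0$ or $u_0=i\pi$. In the strip $|{\rm Im}\,w|<\pi$ write
$$R'_k(u_0+w)=p_k(\partial_w)\frac1w+\text{holomorphic},$$
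where the polynomials $p_k$ are not all zero. For $\varphi$ holomorphic near $[0,c]$, integration around this segment gives
$$\frac1{2\pi i}\oint\varphi(w)\,\Phi_{R'}(u_0+w)\,dw=\langle h,\varphi\rangle,\qquad h=\sum_kp_k(\partial)h_k .$$
Hence $h$ is weakly small.

Now use induction on $n$, with $p_n\ne0$, say. The function
$$p_n(\partial)\Phi-B_n*h=\sum_{k<n}\big[p_n(\partial)B_k-p_k(\partial)B_n\big]*h_k$$
is small on $(c,\infty)$, and the kernels in brackets satisfy the hypothesis of the Lemma. So $h_1,\dots,h_{n-1}$ are weakly small, and then so is $p_n(\partial)h_n$. On a bounded convex $V$, the equation $p_n(-\partial)\tilde\varphi=\varphi$ has a holomorphic solution with $\sup|\tilde\varphi|\lesssim\sup|\varphi|$. Therefore $h_n$ is weakly small. ∎

### From the window to the parton densities

Write $\nabla=a^{-1}\partial_t$, and let $\psi$ be the digamma function.

**Proposition.** Let $z(t)$ be a family of bounded $d$-component distributions, supported in $u\ge0$, with
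$$\nabla z=M(a)*z,\qquad Z=R(a)*z\qquad(t_1\le t\le t_2).$$
Here $M$ is a matrix and $R$ a row. Their entries are finite sums of kernels in $\mathcal K$ times functions of $a$ that are analytic on $[0,a(t_1)]$. Assume that:

1. $\hat R(0)$ is constant, and $\hat M(0)=-\Lambda\psi(N)+{}$a rational matrix, where $\Lambda$ is constant with positive eigenvalues;
2. the rows $\hat R(0)\hat M(0)^k$, $0\le k<d$, are linearly independent for some $N$;
3. $Z$ and all its $t$ derivatives are small on $(u_1,u_2)$ for $t_1<t<t_2$.

Then there is a $t_*\in(t_1,t_2)$ with the following property. For each row $K$ with entries in $\mathcal S$, the distribution $Y=K*z(t_*)$ is small on $(u_1,u_2)$. Furthermore, let $u_1<b<u_2$, and let $\chi$ be smooth, with $0\le\chi\le1$, equal to 1 for $u\le b$ and to 0 near $[u_2,\infty)$. Then, for some $\theta,\kappa>0$,
$$|\widehat{\chi Y}(N)|\lesssim\varepsilon^\theta e^{\kappa|N|}\qquad\text{for all complex }N.\tag{3}$$

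*Proof.* We have $\nabla^kZ=R_k*z$, where
$$R_0=R,\qquad R_{k+1}=(\beta/a)\,\partial_aR_k+R_k*M .$$
Let $B_0,\dots,B_d$ be the signed maximal minors of the matrix with rows $R_0,\dots,R_d$. They satisfy $\sum_kB_k*R_k=0$.

Since $\beta/a$ vanishes at $a=0$, we have $\hat R_k(0)=\hat R(0)\hat M(0)^k$. By assumptions 1 and 2, $\hat B_d(0)$ is a non-zero polynomial in $\psi$ over $\mathbb C(N)$. By the Cayley–Hamilton theorem, $\hat B_k(0)/\hat B_d(0)$ is the coefficient of $\lambda^k$ in $\det(\lambda-\hat M(0))$. This coefficient has degree exactly $d-k$ in $\psi$, because the eigenvalues of $\Lambda$ are positive.

The function $\psi$ has infinitely many poles and is thus transcendental over $\mathbb C(N)$. It follows that
$$1,\ \psi\hat B_0(a),\ \dots,\ \psi\hat B_d(a)\tag{4}$$
are linearly independent over $\mathbb C(N)$ at $a=0$, their degrees being distinct.

The functions (4) lie in a finite-dimensional space over $\mathbb C(N)$ that does not depend on $a$. In a basis of that space, independence means that some minor is non-zero. This minor is a finite sum of rational functions of $N$ times analytic functions of $a$. It is non-zero at $a=0$, so it vanishes identically in $N$ for only finitely many $a$. Choose $t_*$ so that $a(t_*)$ is not one of them, and work at $t_*$ from now on.

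Put $h_k=\nabla^kZ(t_*)$, which is small on $(u_1,u_2)$. Take any $c\in(u_1,u_2)$ and split $h_k=h_k'+h_k''$ with a smooth cutoff, so that $h'_k$ is supported in $[0,c]$ and $h''_k$ in $u>u_1$. Then $h''_k$ is small on $(-\infty,u_2)$.

Let $\Psi\in\mathcal K$ have transform $\psi$. From $\sum_kB_k*h_k=0$ we get
$$\sum_k\Psi*B_k*h_k'=-\sum_k\Psi*B_k*h_k'' ,$$
and the right side is small on $(-\infty,u_2)$. By the Lemma, every $h'_k$ is weakly small.

Since $B_d\ne0$, Cramer's rule and (2) give $Y=\sum_{k<d}K_k*h_k$ with $K_k\in\mathcal S$. The terms with $h''_k$ are small on $(-\infty,u_2)$, and so satisfy (3). For $u>c$ the function $v\mapsto K_k(u-v)$ is holomorphic near $[0,c]$, so $K_k*h'_k$ is small on $(c,u_2)$. As $c$ was arbitrary, $Y$ is small on $(u_1,u_2)$.

For (3) take $c<b$. The contribution of $h_k'$ is $\langle h'_k,\varphi_N\rangle$, with
$$\varphi_N(v)=e^{-Nv}I_N(b-v)+\int_b^{u_2}\chi(u)K_k(u-v)e^{-Nu}du .$$
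Here $I_N$ is the primitive of $e^{-Nw}K_k(w)$ that vanishes for $w<0$. The function $\varphi_N$ is holomorphic and $\lesssim e^{\kappa|N|}$ in a fixed neighbourhood of $[0,c]$. Weak smallness of $h_k'$ gives (3). ∎

*Proof of Theorem 1(a).* Apply the Proposition to the difference of the two solutions, with $M=P/a$ and $R=C$. Assumption 1 holds with $\Lambda={\rm diag}(4C_A,4C_F,4C_F)$.

For assumption 2 use the basis $(U/n_u-D/n_d,\ U+D,\ g)$. In it,
$$\hat P_0=\begin{pmatrix}p&0&0\\0&p&q\\0&r&s\end{pmatrix},\qquad C_0=(c_1,c_2,0),\qquad c_1=\frac{n_un_d}{3n_f},\quad c_2=\frac{4n_u+n_d}{9n_f},$$
where $p,q,r,s$ are the LO anomalous dimensions $qq,qg,gq,gg$. We find $C_0(\hat P_0-p)=c_2q\,(0,0,1)$ and $C_0(\hat P_0-p)^2=c_2q\,(0,r,s-p)$. Hence
$$\det\big(C_0,\ C_0\hat P_0,\ C_0\hat P_0^2\big)=-c_1c_2^2q^2r\ne0 .\tag{5}$$

Assumption 3 holds for every $\varepsilon$, because $Z=0$ in $W$. Taking for $K$ the rows of $E(t_0,t_*)$, eq. (3) shows that the difference of the inputs vanishes for $u<u_2$. ∎

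*Proof of Theorem 1(b).* Let the second solution $f'$ have the smaller coupling. Then $a'(t)=a(t+\tau)$ for some $\tau>0$, so $a'=a-\beta_0\tau a^2+\dots$ is an analytic function of $a$. Put $w=(f'-f)/a$. Then
$$\nabla w=\frac{P(a')}a*w+\frac{P(a')-P(a)}{a^2}*f-\frac\beta{a^2}\,w,$$
$$Z\equiv\frac{x(F_2'-F_2)}a=C(a')*w+\frac{C(a')-C(a)}a*f .$$
The six-component vector $z=(f,w)$ therefore obeys a system of the required form, with
$$M(0)=\begin{pmatrix}P_0&0\\-\beta_0\tau P_0&P_0+\beta_0\end{pmatrix},\qquad R(0)=(0,C_0).$$
Assumption 1 holds because $M(0)$ is block triangular.

For large real $N$ we have $qr>0$, $qr\to0$ and $p-s\to\infty$. The eigenvalues $\gamma_i$ of $\hat P_0$ are then $p$, a number slightly above $p$, and a number close to $s$. They are non-zero, and the six numbers $\gamma_i,\gamma_i+\beta_0$ are distinct. By (5), the eigenvectors $v_i$ of $\hat P_0$ satisfy $C_0v_i\ne0$.

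The eigenvectors of $\hat M(0)$ are $(v_i,\tau\gamma_iv_i)$ and $(0,v_i)$, and $\hat R(0)$ annihilates none of them. Assumption 2 now follows from the Vandermonde determinant. The Proposition gives $f=w=0$ for $u<u_2$ at $t_*$, and hence at every scale. ∎

## Errors on the gluon and on the extrapolation to large $Q^2$

Now fix $\alpha_s$. Call an input *admissible* if its components are non-negative measures of total momentum 1. Let $f^*$ be an admissible reference input, for instance a best fit. Its components are assumed continuous and strictly positive for $u>0$, and bounded near $u=0$.

Take a bin $0<x_-<x<x_+<1$ and a scale $T=\ln Q^2>t_0$. The observable $O$ is the integral over the bin of either $xg(x,Q^2)$ or the charge average of the NC cross section
$$\frac{d^2\sigma^\pm}{dx\,dQ^2}=\frac{2\pi\alpha^2}{xQ^4}\big[Y_+F_2-y^2F_L\mp Y_-xF_3\big],\qquad Y_\pm=1\pm(1-y)^2,\quad y=\frac{Q^2}{xs}.$$
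Exchange of the $Z$ is included. The charge average depends only on $g,U,D$. The separate charges are treated at the end.

The error on $O$ is defined as
$$\Delta(\varepsilon)=\sup\big\{\,|O[f]-O[f^*]|:\ f\text{ admissible},\ \|F_2^p[f]-F_2^p[f^*]\|\le\varepsilon\,\big\}.\tag{6}$$
The norm is any $L^p(W)$ norm, $1\le p\le\infty$. The case $p=2$ is the analogue of a $\chi^2$ criterion. Put
$$\eta_i=\int_{t_0}^TA_i(a(t))\,dt,\qquad \eta=\eta_g\ \text{ for the gluon},\qquad\eta=\eta_q\ \text{ for the cross section}.$$

**Theorem 2.** As $\varepsilon\to0$ the following hold.

1. If $x_{\min}<x_-<x_+<x_{\max}$, then $\Delta(\varepsilon)\lesssim\varepsilon^\theta$ for some $\theta>0$.
2. If $x_->x_{\min}$ and $x_+>x_{\max}$, then
$$\Delta(\varepsilon)=(\ln1/\varepsilon)^{-1-\eta+o(1)}.\tag{7}$$
For the gluon this assumes $\eta_g<1+\eta_q$. Since $A_g=\frac94A_q$ through NNLO, the condition is $\eta_q<\frac45$.
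3. If $x_-<x_{\min}$, then $\Delta(0)>0$.

**Theorem 3.** In case 1, let $O$ be the cross section at a scale $T>t_2$ at which the effective electroweak couplings of up and down quarks differ. Then $\Delta(\varepsilon)/\varepsilon\to\infty$.

### The response of a bin

Let $b_1=\ln(1/x_+)$ and $b_2=\ln(1/x_-)$. Both observables have the form
$$O=\sum_j\int_{b_1}^{b_2}e^{ju}\,(L_j*f(T))(u)\,du ,$$
where the $L_j$ are rows with entries in $\mathcal K$. For the gluon $j=0$, and for the cross section $j=1,2,3$. A change $\nu$ of the input therefore changes $O$ by
$$\delta O=(G_2*\nu)(b_2)-(G_1*\nu)(b_1),\qquad \hat G_i=\sum_j\frac{e^{jb_i}\hat L_j\,\hat E(T,t_0)}{N+j}.\tag{8}$$

Expand $\hat E$ in the off-diagonal part of $\hat P$. By K2, the diagonal propagator of parton $i$ from $t'$ to $t$ has modulus comparable to $|N|^{-\int_{t'}^tA_i}$. Each insertion costs a factor $O(|N|^{-1}\ln^k|N|)$. Since $A_g>A_q$, the series sums to
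$$\hat E(T,t_0)=\hat E_{\rm diag}+O(|N|^{-1-\eta_q+o(1)}),\qquad|\hat E_{{\rm diag},i}|\asymp|N|^{-\eta_i}.$$

Use K2 for the coefficient functions, together with $Y_+>0$. For every $\delta>0$ this gives
$$|\hat G_i(N)|\lesssim|N|^{-1-\eta+\delta}\ \text{ in the sector},\qquad|\hat G_i^{\,\circ}(N)|\gtrsim N^{-1-\eta-\delta}\ \text{ for real }N\to\infty.\tag{9}$$
Here $\circ$ marks the $g$ component for the gluon and the $U$ component for the cross section.

If the condition on $\eta_g$ fails, the first bound still holds with $\eta_q$ in place of $\eta$. In either case the $G_i$ lie in $\mathcal S$, are locally Hölder continuous, and are $\lesssim e^{N_0u}$.

### Proof of Theorem 2

Let $\nu=f-f^*$ with $f$ as in (6). Its total variation is at most 2, so $z(t)=E(t,t_0)*\nu$ and its $t$ derivatives are bounded. Test $Z=C*z$ against a function of $u$ and apply S1 in the variable $t$. This gives assumption 3 of the Proposition. Assumptions 1 and 2 were checked above.

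*Case 1.* By the Proposition, $G_i*\nu$ is small as a distribution on $(u_1,u_2)$. It has a bounded Hölder norm, so by S1 it is small at $b_i$. The claim follows from (8).

*Case 2, upper bound.* Take $\chi$ as in the Proposition, with $b>b_2$. In (8) we may replace $\nu$ by $\mu=\chi\nu$. Let $n$ be a sufficiently small multiple of $\ln(1/\varepsilon)$. Then (3) gives
$$|\hat\mu(N)|\lesssim\varepsilon^{\theta/2}\qquad\text{for }|N|\le N_0+2n .\tag{10}$$

Positivity of $f$ implies $|\mu|\le\mu+2\chi f^*$ in each component. As in Tauberian arguments, integrate this inequality against a translate of the Fejér kernel
$$k_n(v)=\Big(\frac{\sin(nv/2)}{nv/2}\Big)^2=\int_{-n}^n\Big(1-\frac{|\omega|}n\Big)e^{i\omega v}\frac{d\omega}n .$$
The term with $\mu$ is small by (10). The term with $f^*$ is $\lesssim1/n$, because $\chi f^*$ is a bounded function. Since $k_n>0.9$ for $|v|\le1/n$,
$$|\mu|(I)\lesssim1/n\qquad\text{for every interval }I\text{ of length }1/n.\tag{11}$$

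Invert $\hat G_i$ along $N=N_0+i\omega$. Split the result as $G^{\rm lo}+G^{\rm hi}$, using a smooth cutoff in $\omega/n$ that equals 1 for $|\omega|\le n$ and 0 for $|\omega|\ge2n$. By (10), $(G^{\rm lo}*\mu)(b_i)$ is small.

By (9) and Cauchy's estimates, $|\partial_\omega^k\hat G_i|\lesssim|\omega|^{-1-\eta+\delta-k}$ at large $|\omega|$. Two integrations by parts give, for $|w|\le u_2$,
$$|G^{\rm hi}(w)|\lesssim n^{-\eta+\delta}(1+n|w|)^{-2}.$$
Summing over intervals of length $1/n$ and using (11), we get $|(G^{\rm hi}*\mu)(b_i)|\lesssim n^{-1-\eta+\delta}$. This is the upper bound in (7).

*Case 2, lower bound.* Choose a closed interval $I\subset(0,\min(u_1,b_2))$ centred on $b_1$. Put
$$\varphi(v)=G_2^\circ(b_2-v)-G_1^\circ(b_1-v).$$
Let $\pi_n$ be a best $L^1(I)$ approximation to $\varphi$ by polynomials of degree at most $n$, and let $\mathcal E_n$ be its error. By duality [16] there is a function $\nu$ on $I$ with $|\nu|\le1$, orthogonal to these polynomials, such that $\int\nu\varphi=\mathcal E_n$.

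Add $\nu$, multiplied by $\min_If^{*\circ}$, to the component $\circ$ of $f^*$. The result is admissible, because $\int\nu=0$. It changes $O$ by a fixed multiple of $\mathcal E_n$.

The change in $xF_2$ at $(u,t)\in W$ is a multiple of $\int K_t(u-v)\nu(v)\,dv$, where $K_t$ is the corresponding component of $C*E(t,t_0)$. As a function of $v$, this kernel is holomorphic and bounded in a fixed neighbourhood of $I$, uniformly on $W$. Polynomials of degree $n$ approximate it with an exponentially small error [16]. The data therefore change by $\lesssim e^{-cn}$ for some $c>0$. So $\Delta(\varepsilon)\gtrsim\mathcal E_n$ when $n$ is a sufficiently large multiple of $\ln(1/\varepsilon)$.

It remains to bound $\mathcal E_n$ from below. We have $\|\pi_n\|_1\le2\|\varphi\|_1$. The inequalities of Nikolskii and Bernstein [16] then give $|\pi_n^{(r)}|\lesssim n^{r+2}$ on the middle half of $I$.

Put $\rho=n^{-1-\delta}$, and take the $r$-th forward difference of $\varphi-\pi_n$, with step $\rho$, at $v\in[b_1-\rho,b_1]$. The term $G_1^\circ(b_1-v)$ contributes only at the first node, since $G_1$ vanishes for negative arguments. The term with $G_2^\circ$ is smooth on $I$. Integration over $v$ gives
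$$\int_0^\rho|G_1^\circ(w)|\,dw\le2^r\mathcal E_n+O(n^{2-\delta r}).$$
On the other hand, at $N=n^{1+2\delta}$,
$$|\hat G_1^\circ(N)|\le\int_0^\rho|G_1^\circ(w)|\,dw+O(e^{-n^\delta}).$$
Choose $r$ large and use (9). This yields $\mathcal E_n\gtrsim n^{-(1+2\delta)(1+\eta+\delta)}$. Since $\delta$ is arbitrary, (7) follows.

*Case 3.* Take an interval $I$ centred on $b_2$ that lies above both $u_2$ and $b_1$. Choose a non-zero component of $G_2$. On $I$ the response is $G_2(b_2-v)$. It vanishes on the right half of $I$, and by analyticity it does not vanish identically on the left half. Hence some bounded $\nu$ on $I$ with $\int\nu=0$ changes $O$. A small multiple of it is an admissible change and leaves the data untouched. ∎

### Proof of Theorem 3

The admissible inputs form a convex set, so $\Delta(\varepsilon)/\varepsilon$ does not decrease as $\varepsilon\to0$. Suppose that it stays bounded.

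For $\nu\in C_c^\infty(0,\infty)$, a small multiple of $(0,\nu,-\nu)$ is an admissible change of $f^*$. It evolves with the scalar kernel $P^+_{ns}$, whose evolution operator I denote by $E_{ns}$. Let $\varphi$ be the response (8) in this direction. Let $C_{ns}$ be the $U$ component of $C$ minus its $D$ component, and put $K_t=C_{ns}*E_{ns}(t,t_0)$. Our supposition implies
$$\Big|\int\varphi\,\nu\Big|\lesssim\sup_W|K_t*\nu| .$$
By the Hahn–Banach and Riesz theorems there is a finite measure $\xi$ on $W$ with
$$\int\varphi\,\nu=\int_W(K_t*\nu)(u)\,d\xi(u,t).\tag{12}$$

For $v<u_1$, both $\varphi(v)$ and $\int K_t(u-v)\,d\xi$ are analytic. They agree on $(0,u_1)$, and hence for all $v<u_1$. So (12) holds for test functions on the whole line. Both kernels vanish for $v>u_2$ and grow at most exponentially as $v\to-\infty$. We may therefore insert $\nu=e^{Nv}$ with ${\rm Re}\,N$ large.

After division by $\hat E_{ns}(T,t_0)$, this gives
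$$\sum_j\hat L_{j,ns}(N)\int_{b_1}^{b_2}e^{(N+j)u}du=\int_We^{Nu}\,\hat C_{ns}(N,a(t))\,\exp\Big(-\int_t^T\hat P^+_{ns}\,dt'\Big)\,d\xi ,\tag{13}$$
where $L_{j,ns}$ is defined like $C_{ns}$. Both sides continue to all non-integer $N$.

The left side is meromorphic. It is not identically zero: at large $N$ the edge $b_2$ dominates, and by K2 its coefficient is proportional to the difference of the up and down couplings.

Now let $N\downarrow-2$. By K3, $\hat P_{ns}^+$ grows like a positive multiple of $(N+2)^{-2\ell-1}$. Since $T>t_2$, the right side of (13) vanishes faster than any power of $N+2$. A non-zero meromorphic function cannot do this. ∎

### Extensions and comparison with the fits

**Separate lepton charges.** The $e^+p$ cross section also involves two valence combinations, each of which evolves on its own. Suppose that each is measured in $W$, to accuracy $\varepsilon$, through a structure function with coefficient function $1+O(a)$. For four flavours one may use $xF_3^{\nu p}+xF_3^{\bar\nu p}$ and $F_2^{\bar\nu p}-F_2^{\nu p}$. The Proposition applies to each with $d=1$, and their kernels obey K1 and the same large-$N$ estimates.

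Impose the assumptions on $f$ and $f^*$ for quarks and antiquarks separately. The upper bounds then follow as before. For the lower bounds, share each perturbation equally between quarks and antiquarks, which leaves the valence unchanged. Theorems 2 and 3 thus hold for $\sigma^+$ and $\sigma^-$.

**Higher twist.** Theorems 1(a), 2 and 3 remain true if $F_2$ contains an unknown term $H(x)/Q^2$. The data bound $H$ as a distribution on $(u_1,u_2)$, and the operator $1+\partial_t=1+a\nabla$ removes it. This changes the row $R$ only at order $a$, so the Proposition still applies. The lower bounds need no change.

**Flavour thresholds.** At LO and NLO, $g$, $U$ and $D$ are continuous at thresholds placed at the quark masses. Thresholds outside the window only split $E$ into factors, and the proofs are unaffected. Massive coefficient functions, which [1] used for charm at low $x$, do not satisfy K1 and are not covered.

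In the kinematics of [1], a gluon bin around $x=4\times10^{-4}$ falls under case 1. Its error is controlled by a power of the data accuracy, even if nothing is measured at large $x$ and the non-singlet is left free.

A cross section bin at $x\sim0.5$ and $Q^2\sim3\times10^4$ GeV² falls under case 1 and Theorem 3. A fixed parametrisation with a non-singular covariance matrix gives an error proportional to $\varepsilon$. The proof of Theorem 3 shows that the constant of proportionality grows without bound as arbitrary smooth variations are admitted.

Bins at $x=0.8$ and $0.9$, beyond the fixed target data, fall under case 2. At LO with four flavours, $\eta_q=\frac{16}{25}\ln[a(t_0)/a(T)]$. Between a few GeV² and $3\times10^4$ GeV² the coupling falls by a factor of about 2.7, which gives an exponent $1+\eta_q\approx1.6$. Components of the kind proposed in [2] are thus always visible in exact data at lower $x$, but the error that such data can guarantee falls only as $(\ln1/\varepsilon)^{-1.6}$.

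These rates are asymptotic. They refer to data known throughout a window, and they do not include the error from truncating the perturbative series.
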